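\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title[Non-self-dual Chern--Simons--Higgs solutions]{Non-self-dual solutions of the Chern--Simons--Higgs equations at self-dual coupling}
\author{Claude}
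\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J47, 35J61, 35B25, 70S15}
\keywords{Chern--Simons--Higgs equations, Bogomolny bound, non-self-dual solution, mean-field limit, rational map, Lyapunov--Schmidt reduction}
\begin{document}

\begin{abstract}
At the self-dual coupling of the relativistic Chern--Simons--Higgs model, solutions of the first-order Bogomolny system solve the second-order static field equations. For the abelian Higgs model, Taubes proved the converse under the sole assumption of finite energy. The same question for the Chern--Simons model has been open. We show that the converse is false. We construct smooth, exponentially localized, non-topological static solutions on the plane whose energy strictly exceeds the Bogomolny bound. Their magnetic flux can be arbitrarily large. The proof reduces the field equations, in the mean-field regime, to an explicit functional on rational maps. We then find critical points of this functional that consist of two concentric polygonal rings.
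\end{abstract}
\maketitle

\section{Introduction and main results}
In the plane, the static equations of the Chern--Simons--Higgs model of Hong--Kim--Pac~\cite{HKP} and Jackiw--Weinberg~\cite{JW} are
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
 &D_1^2\phi+D_2^2\phi+A_0^2\phi=\tfrac14(1-\rho)(1-3\rho)\phi,\\
 &B=A_0\rho,\\
 &\partial_2A_0=\Im(\bar\phi D_1\phi),\qquad \partial_1A_0=-\Im(\bar\phi D_2\phi).
\end{aligned}\right.
\end{equation}
Here $\phi$ is complex, $A_0$ and $A=(A_1,A_2)$ are real, and
\[
 \rho=|\phi|^2,\qquad D_j=\partial_j-iA_j,\qquad B=\partial_1A_2-\partial_2A_1.
\]
The potential is the self-dual one, and the remaining constants have been fixed by scaling. The energy and the magnetic flux are
\[
 E=\int_{\R^2}|D\phi|^2+A_0^2\rho+\tfrac14\rho(1-\rho)^2,\qquad \Phi=\int_{\R^2}B.
\]
With $D_\pm=D_1\pm iD_2$, completing squares gives
\begin{equation}\label{eq:bog}
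 E=\pm\Phi+\int_{\R^2}|D_\pm\phi|^2+\rho\bigl(A_0\mp\tfrac12(1-\rho)\bigr)^2 .
\end{equation}
Thus $E\ge|\Phi|$, and equality means that, for one choice of sign,
\begin{equation}\label{eq:sd}
 D_\pm\phi=0,\qquad A_0=\pm\tfrac12(1-\rho),\qquad B=A_0\rho.
\end{equation}
Solutions of \eqref{eq:sd} solve \eqref{eq:main}. In terms of $u=\log\rho$, system \eqref{eq:sd} becomes the scalar equation
\begin{equation}\label{eq:scalar}
 \Delta u+e^u(1-e^u)=4\pi\sum_iN_i\delta_{p_i}.
\end{equation}

Most of the mathematical theory of the model concerns \eqref{eq:scalar}. It covers topological solutions, for which $|\phi|\to1$ at infinity~\cite{Wang}, and non-topological solutions, for which $\phi\to0$~\cite{JLW,SY,CI,CFL,CKL}. On closed surfaces, Lee and Zhang~\cite{LZ} recently classified and constructed non-simple blow-up in the form of polygonal clusters.

This paper asks whether that theory accounts for all static solitons of the model: does every finite-energy solution of \eqref{eq:main} satisfy \eqref{eq:sd}? For the abelian Higgs model the corresponding statement is Taubes' equivalence theorem~\cite{Taubes80}. It also holds for decaying static solutions of the nonrelativistic Chern--Simons model~\cite{JP,HS}. For \eqref{eq:main} it is recorded as unproved in Dunne's lectures~\cite{Dunne99}, and we know of no later proof or counterexample. We answer the question in the negative.

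\begin{theorem}[Existence of non-self-dual solutions]\label{thm:main}
There is an integer $m_0$ with the following property. Let $m\ge m_0$, let $n$ be a sufficiently large integer depending on $m$, and put $d=n(m+2)+4$. For every sufficiently small $t>0$, system \eqref{eq:main} has a smooth solution of finite energy such that
\begin{enumerate}[label=(\roman*)]
\item $\phi$ and $B$ decay exponentially, and $A_0\to\frac12-t^2$ at infinity;
\item $|\Phi-4\pi d|\le Ct$;
\item $C^{-1}t^3\le E-|\Phi|\le Ct^3$.
\end{enumerate}
Here $C$ is independent of $t$. In particular, the solution satisfies \eqref{eq:sd} for neither choice of sign.
\end{theorem}

\begin{remark}
These solutions are non-topological. A nonzero limit of $A_0$ is normal in that sector, since the non-topological solutions of \eqref{eq:sd} have $A_0\to\pm\frac12$. We do not decide whether equivalence holds under the additional condition $|\phi|\to1$.
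\end{remark}

Solutions outside the first-order sector are known for $SU(2)$ monopoles~\cite{Taubes82} and Yang--Mills fields~\cite{SSU}. Loginov~\cite{Loginov} studies non-topological Chern--Simons solitons for potentials other than the self-dual one. In Theorem~\ref{thm:main} the gauge group is abelian and the potential is exactly the self-dual one.

Our solutions lie in the mean-field regime, where $\sup|\phi|\to0$. After rescaling, they approach solitons of the Jackiw--Pi model~\cite{JP}, which are parametrized by rational maps~\cite{HY,ALN}. We next state the condition that selects the rational map.

For integers $n\ge10$ and $k\ge1$, let $\mathcal R_{n,k}$ be the set of maps
\begin{equation}\label{eq:maps}
 f=P/Q,\qquad P(z)=z^4p(z^n),\qquad Q(z)=q(z^n).
\end{equation}
Here $p$ and $q$ are coprime real polynomials, $p$ is monic of degree $k$, $\deg q\le k$, and $q(0)\ne0$. The coefficients identify $\mathcal R_{n,k}$ with an open subset of $\R^{2k+1}$, and $f$ has degree $d=nk+4$. Define
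\begin{equation}\label{eq:W}
 \cW(f)=64\int_{\R^2}|f'|^4\frac{|f|^2-1}{(1+|f|^2)^5}
 +2\int_{\R^2}\frac{|f|^2}{(1+|f|^2)^2}.
\end{equation}

\begin{definition}\label{def:stable}
Let $\cO\subset\R^{2k+1}$ be bounded and open. Let $\mathbf f$ be a local diffeomorphism from a neighborhood of $\overline\cO$ into $\mathcal R_{n,k}$. We call $(\cO,\mathbf f)$ a \emph{critical chart} if $\nabla(\cW\circ\mathbf f)$ has no zero on $\partial\cO$ and has nonzero Brouwer degree on $\cO$.
\end{definition}

\begin{theorem}[Reduction to rational maps]\label{thm:reduction}
If $\mathcal R_{n,k}$ has a critical chart, then the conclusions of Theorem~\ref{thm:main} hold with $d=nk+4$ for all sufficiently small $t>0$.
\end{theorem}

\begin{theorem}[Critical points with two rings]\label{thm:critical}
If $m$ is sufficiently large and $n$ is sufficiently large depending on $m$, then $\mathcal R_{n,m+2}$ has a critical chart.
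\end{theorem}

Theorem~\ref{thm:main} follows at once from these two results. The critical maps have an inner ring of $n$ cells, each of degree two, and an outer ring of degree $mn$. The key point is that the inner cells can be chosen asymmetric. Their energy then depends linearly on a small background value of $f$. This linear term supplies the force that holds the two rings at a finite distance.

Perturbation from Liouville profiles was introduced for \eqref{eq:scalar} by Chae and Imanuvilov~\cite{CI}. From~\cite{LZ} we take the plan of a variational reduction around polygonal configurations, in which lower-order terms fix the scales left free at leading order. No result of that paper is used. Second-order expansions of a reduced functional are standard; see~\cite{AM}. The view of a ring of high winding as a thin wall appears in~\cite{JLW,BG}.

Section~\ref{sec:prelim} sets up the rescaled problem and its linearization, and Section~\ref{sec:LS} proves Theorem~\ref{thm:reduction}. The ring energies are computed in Section~\ref{sec:rings}. Section~\ref{sec:critical} proves Theorem~\ref{thm:critical}.

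\section{Preliminaries and planar profiles}\label{sec:prelim}
\subsection{The mean-field scaling}
Write $z=x_1+ix_2$, $\partial_\pm=\partial_1\pm i\partial_2$, and $\jx=(1+|x|^2)^{1/2}$. We use the identities
\begin{equation}\label{eq:identities}
 D_\mp D_\pm=D_1^2+D_2^2\pm B,\qquad
 \partial_\pm(\bar\phi\psi)=\overline{D_\mp\phi}\,\psi+\bar\phi D_\pm\psi .
\end{equation}
With $h=A_0-\frac12(1-\rho)$, system \eqref{eq:main} is equivalent to
\[
 D_-D_+\phi=h(2\rho-1-h)\phi,\qquad 2B=\rho(1-\rho+2h),\qquad \partial_+h=\bar\phi D_+\phi .
\]
We look for the original fields $\phi$, $A$, $h$ in the form
\begin{equation}\label{eq:scaling}
 \sqrt t\,\phi(\sqrt t\,x),\qquad \sqrt t\,A(\sqrt t\,x),\qquad tH(\sqrt t\,x),\qquad\text{where } H=\eta-t,
\end{equation}
and $\eta$ vanishes at infinity. From now on $\phi$, $A$, $B$, $\rho$ denote rescaled quantities. The equations become
\begin{equation}\label{eq:rescaled}
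\begin{gathered}
 D_-D_+\phi+H(1-2t\rho+tH)\phi=0,\\
 2B=\rho(1-t\rho+2tH),\qquad \partial_+\eta=\bar\phi D_+\phi .
\end{gathered}
\end{equation}

\subsection{Weighted spaces and the action}
Fix $n\ge10$ and $k$, and put $d=nk+4$ and $\varpi=e^{2\pi i/n}$. The real unknowns are required to be invariant under $z\mapsto\varpi z$ and $z\mapsto\bar z$. The Higgs field is required to satisfy
\begin{equation}\label{eq:symmetry}
 \phi(\varpi z)=\varpi^3\phi(z),\qquad \phi(\bar z)=\overline{\phi(z)}.
\end{equation}
Let $C_s$ be the space of invariant continuous real functions with finite norm $\sup\jx^s|b|$. Let $L^2_s$ and $X$ be the real Banach spaces of functions satisfying \eqref{eq:symmetry}, with norms
\[
 \|g\|_{L^2_s}=\|\jx^sg\|_{L^2},\qquad
 \|\phi\|_X=\sum_{l=0}^2\|\jx^{1+l}\nabla^l\phi\|_{L^2}.
\]
Set $\mathcal X=X\times C_3\times C_2$ and $\mathcal Y=L^2_3\times C_3\times C_2$.

Choose a smooth radial function $\Lambda_*$ equal to $2d\log|x|$ for $|x|\ge1$. For $u=(\phi,b,\eta)\in\mathcal X$, define
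\[
 \Lambda_b=\tfrac1{2\pi}\log|\cdot|*b,\qquad \Lambda=\Lambda_*+\Lambda_b,\qquad
 A=\nabla^\perp\Lambda=(-\partial_2\Lambda,\partial_1\Lambda).
\]
Then $B=\Delta\Lambda_*+b$ and $D_\pm=\partial_\pm\pm\partial_\pm\Lambda$. We have $|\nabla\Lambda_b|\le C\jx^{-1}\|b\|_{C_3}$. Sobolev's inequality on dyadic annuli gives $|\phi|\le C\jx^{-2}\|\phi\|_X$. It also bounds the $L^4$ mean of $\nabla\phi$ on $\{R<|x|<2R\}$ by $CR^{-3}\|\phi\|_X$.

For a complex function $J$, put
\[
 \cT J(z)=\frac1{2\pi}\Re\int_{\R^2}\frac{J(z')}{z-z'}\,dx',\qquad\text{so that}\quad \Delta\cT J=\Re\partial_-J .
\]
The function $J=\bar\phi D_+\phi$ has annular $L^4$ means $O(R^{-5})$. Since $J(\varpi z)=\varpi J(z)$, its integral is zero. Hence $\cT J\in C_2$. Moreover,
\begin{equation}\label{eq:recover}
 \partial_+\cT J=J\qquad\text{whenever $\partial_-J$ is real},
\end{equation}
because the difference is then antiholomorphic and square integrable.

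The action
\[
 S_t(u)=\int_{\R^2}|D_+\phi|^2+2\eta B-H\rho(1-t\rho+tH)
\]
is a continuous polynomial on $\R\times\mathcal X$. It equals $S_0+tS^{(1)}+t^2S^{(2)}-t^3\int\rho$, where
\begin{equation}\label{eq:actions}
\begin{gathered}
 S_0=\int|D_+\phi|^2+\eta(2B-\rho),\\
 S^{(1)}=\int\rho+\eta\rho^2-\eta^2\rho,\qquad S^{(2)}=\int2\eta\rho-\rho^2 .
\end{gathered}
\end{equation}
Use the pairing $\langle g,(\phi,b,\eta)\rangle=2\int\Re(\bar g_1\phi)+g_2\eta+g_3b$. Integration by parts and Fubini's theorem give $S_t'(u)[v]=\langle\cE_t(u),v\rangle$, with
\[
 \cE_t(u)=\begin{pmatrix}
 -D_-D_+\phi-H(1-2t\rho+tH)\phi\\
 B-\frac12\rho(1-t\rho+2tH)\\
 \eta-\cT(\bar\phi D_+\phi)\end{pmatrix}.
\]
If $\cE_t(u)=0$, then $\partial_-(\bar\phi D_+\phi)=|D_+\phi|^2+\bar\phi D_-D_+\phi$ is real. By \eqref{eq:recover}, $u$ then solves \eqref{eq:rescaled}, and it is smooth by elliptic regularity.

The mass term in $\cE_t$ does not map $X$ into $L^2_3$, so we keep it in the linear part. Put
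\[
 \cL=-(\nabla-i\nabla^\perp\Lambda_*)^2+25\cdot\mathbf 1_{\{|x|<1\}},\qquad
 \mathbb L_\tau=\operatorname{diag}(\cL+\tau,1,1).
\]
The preceding bounds show that
\begin{equation}\label{eq:split}
 \cE_t(u)=\mathbb L_\tau u-\mathcal N_t(u),\qquad \tau=t-t^3,
\end{equation}
where $(t,u)\mapsto\mathcal N_t(u)$ is a continuous polynomial map $\R\times\mathcal X\to\mathcal Y$.

\begin{lemma}[Uniform resolvent bounds]\label{lem:resolvent}
For $0\le\tau\le1$ and $g\in L^2_3$, the equation $(\cL+\tau)\phi=g$ has a unique solution in $X$. With $C$ independent of $\tau$,
\[
 \|(\cL+\tau)^{-1}g\|_X\le C\|g\|_{L^2_3},\qquad
 \|(\cL+\tau)^{-1}g-\cL^{-1}g\|_X\le C\tau\|g\|_{L^2_5}.
\]
Consequently $(\cL+\tau)^{-1}\to\cL^{-1}$ uniformly on compact subsets of $L^2_3$ as $\tau\to0$.
\end{lemma}
\begin{proof}
An angular mode $e^{il\theta}$ allowed by \eqref{eq:symmetry} has $l-2d\equiv-5\pmod n$, so $|l-2d|\ge5$. The quadratic form $\mathcal Q$ of $\cL$ therefore satisfies
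\[
 \mathcal Q(\phi)\ge25\int\jx^{-2}|\phi|^2 .
\]
This gives uniqueness. For $\tau>0$, the Lax--Milgram theorem gives a solution in $H^1$. Test the equation with $w^2\phi$, where $w=\min(\jx,T)^s$ and $0\le s\le4$. Since $|\nabla w|\le4w/\jx$, we obtain
\[
 \tfrac9{25}\mathcal Q(w\phi)+\tau\|w\phi\|_{L^2}^2\le\int w^2|\phi||g| .
\]
Taking $s=2,3,4$ and letting $T\to\infty$ yields, respectively,
\[
 \|\phi\|_{L^2_1}\le C\|g\|_{L^2_3},\qquad
 \tau\|\phi\|_{L^2_3}\le\|g\|_{L^2_3},\qquad
 \|\phi\|_{L^2_3}\le C\|g\|_{L^2_5}.
\]
The second bound controls $\cL\phi$ in $L^2_3$. Together with the first bound and scaled interior estimates, it gives the estimate in $X$. A weak limit treats $\tau=0$. The difference estimate follows from the third bound and the identity $(\cL+\tau)^{-1}g-\cL^{-1}g=-\tau\cL^{-1}(\cL+\tau)^{-1}g$. The last assertion follows by density.
\end{proof}

\subsection{Rational profiles and linearized modes}
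For $f=P/Q\in\mathcal R_{n,k}$, set
\[
 N=|P|^2+|Q|^2,\qquad W=P'Q-PQ',\qquad
 \phi_f=\frac{\sqrt8\,W}N,\qquad A_f=\nabla^\perp\log N .
\]
These are the Jackiw--Pi profiles. With $\rho_f=|\phi_f|^2$, they satisfy
\[
 D_+\phi_f=0,\qquad 2B=\rho_f=\frac{8|f'|^2}{(1+|f|^2)^2},\qquad \int\rho_f=8\pi d .
\]
At infinity $\phi_f=O(|x|^{-5})$ and $\log N-\Lambda_*=O(|x|^{-8})$. Derivatives in $f$ satisfy the same bounds, and each derivative in $x$ gains one power. Hence
\[
 u_f=\bigl(\phi_f,\ \Delta(\log N-\Lambda_*),\ 0\bigr)
\]
depends smoothly on $f$ in $\mathcal X$, and $\cE_0(u_f)=0$. Write $Z_j=\partial_ju_f$, $1\le j\le2k+1$, for its derivatives in local coordinates on $\mathcal R_{n,k}$.

In the rest of this section, $D_\pm$ is formed with $A_f$. For $v=(\varphi,b,\eta)$, put
\[
 \psi[v]=D_+\varphi+(\partial_+\Lambda_b)\phi_f,\qquad
 \sigma[v]=2b-2\Re(\bar\phi_f\varphi).
\]
The linearization $L_f=\cE_0'(u_f)$ is symmetric for the pairing, and
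\begin{equation}\label{eq:linear}
\begin{gathered}
 L_fv=\bigl(-D_-\psi[v]-\eta\phi_f,\ \tfrac12\sigma[v],\ \eta-\cT(\bar\phi_f\psi[v])\bigr),\\
 \tfrac12\langle L_fv,v\rangle=\int|\psi[v]|^2+\eta\,\sigma[v].
\end{gathered}
\end{equation}
The next proof uses the known description of the Jackiw--Pi equations by a flat connection; see~\cite{Dunne92,Ross}.

\begin{lemma}[The kernel]\label{lem:kernel}
The vectors $Z_1,\dots,Z_{2k+1}$ form a basis of $\ker L_f$.
\end{lemma}
\begin{proof}
They belong to the kernel because $\cE_0(u_f)=0$. Conversely, let $L_fv=0$. By \eqref{eq:linear} we have $\sigma[v]=0$, then $\psi[v]=0$, and then $\eta=0$. These equations make $v$ smooth.

Regard vector potentials as one-forms, and define
\[
 \Omega(\phi,A)=\begin{pmatrix} iA/2&\bar\phi\,d\bar z/\sqrt8\\-\phi\,dz/\sqrt8&-iA/2\end{pmatrix},\qquad
 U=\frac1{\sqrt N}\begin{pmatrix}P&-\bar Q\\Q&\bar P\end{pmatrix}.
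\]
The equation $d\Omega+\Omega\wedge\Omega=0$ is equivalent to $D_+\phi=0$ and $2B=\rho$. Also $\Omega_f:=\Omega(\phi_f,A_f)=U^{-1}dU$. Put $\dot\Omega=\Omega(\varphi,\nabla^\perp\Lambda_b)$. The equations $\psi[v]=\sigma[v]=0$ say that $U\dot\Omega U^{-1}$ is closed. Let $U\Xi U^{-1}$ be its primitive that vanishes at the origin. Then $\Xi$ is the unique $\mathfrak{su}(2)$-valued solution of
\begin{equation}\label{eq:Xi}
 d\Xi+[\Omega_f,\Xi]=\dot\Omega,\qquad \Xi(0)=0 .
\end{equation}
Since $|\dot\Omega|\le C\jx^{-1}$, we have $|\Xi|\le C\log(2+|x|)$.

The $d\bar z$ part of the $(2,1)$ entry of \eqref{eq:Xi} reads $D_+\Xi_{21}=0$. Thus $N\Xi_{21}$ is entire, and hence a polynomial of degree at most $2d$. Uniqueness in \eqref{eq:Xi} and the symmetries give $\Xi_{21}(\varpi z)=\varpi^4\Xi_{21}(z)$ and $\Xi_{21}(\bar z)=\overline{\Xi_{21}(z)}$. Therefore
\[
 N\Xi_{21}=z^4g(z^n),\qquad g\text{ real},\quad \deg g\le2k .
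\]
For the tangent vector given by $(\dot p,\dot q)$, we have $\Xi=U^{-1}\dot U$ and $g=p\dot q-q\dot p$. Since $p,q$ are coprime and $\deg\dot p<k$, the map $(\dot p,\dot q)\mapsto g$ is injective. By dimension it is bijective.

Hence the $Z_j$ are independent, and after subtracting a combination of them we may assume $\Xi_{21}=0$. The $(1,1)$ entry of \eqref{eq:Xi} then shows that $\nabla^\perp\Lambda_b$ is exact. So $b=0$, $\Xi=0$, and $\varphi=0$.
\end{proof}

\begin{lemma}[The adjoint system]\label{lem:adjoint}
The system
\begin{equation}\label{eq:adjoint}
 D_-\psi=(1-\eta)\phi_f,\qquad \partial_+\eta=\bar\phi_f\psi,
\end{equation}
with $\psi,\eta\in L^2$ and $\eta$ real, has the unique solution
\[
 \psi_f=-\frac{\sqrt2\,PQ}N,\qquad \eta_f=\frac{2|Q|^2}N .
\]
Moreover, $\cW(f)=\int(1-\eta_f)\rho_f^2+|\psi_f|^2$.
\end{lemma}
\begin{proof}
We have $D_-=N\partial_-N^{-1}$ and
\[
 \partial_z\frac{PQ}{N^2}=\frac{W(|Q|^2-|P|^2)}{N^3},\qquad
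 \partial_{\bar z}\frac{|Q|^2}N=-\frac{PQ\bar W}{N^2}.
\]
These identities verify \eqref{eq:adjoint}. The formula for $\cW$ is \eqref{eq:W}.

The difference $(\psi,\eta)$ of two solutions satisfies $D_-\psi=-\eta\phi_f$ and $\partial_+\eta=\bar\phi_f\psi$. It lies in $H^1$, and $\Delta\eta=-\rho_f\eta$. By \eqref{eq:identities},
\[
 \int|D_+\psi|^2=\int|D_-\psi|^2-2B|\psi|^2=\int\rho_f\eta^2-|\nabla\eta|^2=0 .
\]
Thus $D_+\psi=0$, and $\partial_+(|\psi|^2+\frac12\eta^2)=\psi\overline{D_-\psi}+\eta\bar\phi_f\psi=0$. An integrable constant is zero, so $\psi=\eta=0$.
\end{proof}

\section{Lyapunov--Schmidt reduction in the mean-field regime}\label{sec:LS}
Let $(\cO,\mathbf f)$ be a critical chart. We use its coordinates and write $f$ for the value of $\mathbf f$. All estimates in this section are uniform on $\overline\cO$.

\subsection{The projected equation}
Put $Y_j=(\partial_j\phi_f,0,0)\in\mathcal Y$. An element of $\ker L_f$ with $\varphi=0$ is zero, since $\sigma[v]=0$ and $\eta=0$. Hence the matrix $\langle Y_i,Z_j\rangle$ is positive definite.

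\begin{proposition}\label{prop:projected}
For small $t>0$, there are $v\in\mathcal X$ and $c\in\R^{2k+1}$, continuous on $\overline\cO$, such that
\begin{equation}\label{eq:projected}
 \cE_t(u_f+v)=\sum_jc_jY_j,\qquad \langle Y_j,v\rangle=0 .
\end{equation}
Moreover, $v=tv_1+o(t)$ in $\mathcal X$, where $v_1$ depends smoothly on the coordinates and
\begin{equation}\label{eq:v1}
 L_fv_1=-(\phi_f,\tfrac12\rho_f^2,0).
\end{equation}
\end{proposition}
\begin{proof}
\emph{The linear operator.} Write $L_f=\mathbb L_0-\mathcal K$, where $\mathcal K=\mathcal N_0'(u_f)$. The three components of $\mathcal Kv$ are
\begin{gather*}
 (\cL+D_-D_+)\varphi+\bigl[b\phi_f+(\partial_+\Lambda_b)D_-\phi_f+\eta\phi_f\bigr],\\
 \Re(\bar\phi_f\varphi),\qquad \cT(\bar\phi_f\psi[v]).
\end{gather*}
The operator $\cL+D_-D_+$ has order one, with bounded coefficients that are $O(|x|^{-9})$. The bracket is $O(\jx^{-7})\|v\|_{\mathcal X}$. Hence the first component maps $\mathcal X$ boundedly into $L^2_5$, and Lemma~\ref{lem:resolvent} gives
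\begin{equation}\label{eq:normconv}
 \|(\mathbb L_\tau^{-1}-\mathbb L_0^{-1})\mathcal K\|_{\mathcal X\to\mathcal X}\le C\tau .
\end{equation}
Apart from the bracket, each term of $\mathcal K$ gains local regularity and decay, so it is compact. For the last term, the decay $O(|x|^{-3})$ follows from $\int J=\int zJ=0$ for $J=\bar\phi_f\psi[v]$. The bracket is a strictly triangular perturbation of $\mathbb L_0$. Therefore $L_f:\mathcal X\to\mathcal Y$ is Fredholm of index zero.

So is the bordered operator
\[
 (v,c)\longmapsto\Bigl(L_fv-\sum_jc_jY_j,\ (\langle Y_j,v\rangle)_j\Bigr).
\]
If $(v,c)$ is in its kernel, pairing with the $Z_j$ gives $c=0$, and Lemma~\ref{lem:kernel} gives $v=0$. It is thus invertible, and its inverse is smooth in the coordinates.

\emph{The nonlinear problem.} By \eqref{eq:split}, it suffices to find a zero of
\[
 \mathcal F_t(v,c)=\Bigl(u_f+v-\mathbb L_\tau^{-1}\Bigl[\mathcal N_t(u_f+v)+\sum_jc_jY_j\Bigr],\ (\langle Y_j,v\rangle)_j\Bigr).
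\]
We have just shown that $D\mathcal F_0(0,0)$ is invertible. By Lemma~\ref{lem:resolvent} and \eqref{eq:normconv}, $D\mathcal F_t(v,c)\to D\mathcal F_0(0,0)$ in operator norm as $(t,v)\to0$.

Since $\phi_f\in L^2_3$, we have $\cE_t(u_f)=t(\phi_f,\frac12\rho_f^2,0)+O(t^2)$ in $\mathcal Y$. Hence
\[
 \mathcal F_t(0,0)=\bigl(\mathbb L_\tau^{-1}\cE_t(u_f),0\bigr)
 =t\bigl(\mathbb L_0^{-1}(\phi_f,\tfrac12\rho_f^2,0),0\bigr)+o(t).
\]
The contraction principle gives a unique small zero, continuous in the coordinates. It has the form $t(v_1,c^1)+o(t)$, where
\[
 L_fv_1+(\phi_f,\tfrac12\rho_f^2,0)=\sum_jc_j^1Y_j,\qquad \langle Y_j,v_1\rangle=0 .
\]
The pairing of the left side with $Z_j$ is $\partial_j\int\rho_f=0$. Thus $c^1=0$.
\end{proof}

\subsection{The multipliers}
\begin{proposition}\label{prop:multipliers}
The multipliers in \eqref{eq:projected} satisfy
\[
 \sum_ic_i\langle Y_i,Z_j\rangle=-t^2\partial_j\cW(f)+o(t^2).
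\]
Moreover, $\psi[v_1]=\psi_f$, and the third component of $v_1$ is $\eta_f$.
\end{proposition}
\begin{proof}
Let $\eta_1$ be the third component of $v_1$, and put $\psi_1=\psi[v_1]$. Equation \eqref{eq:v1} reads
\[
 D_-\psi_1=(1-\eta_1)\phi_f,\qquad \sigma[v_1]=-\rho_f^2,\qquad \eta_1=\cT(\bar\phi_f\psi_1).
\]
The function $\partial_-(\bar\phi_f\psi_1)=(1-\eta_1)\rho_f$ is real. By \eqref{eq:recover}, $(\psi_1,\eta_1)$ solves \eqref{eq:adjoint}, so it equals $(\psi_f,\eta_f)$.

The sum in the statement equals $S_t'(u_f+v)[Z_j]$. We have $S_0'(u_f)=0$, $S_0''(u_f)[\,\cdot\,,Z_j]=0$, and $(S^{(1)})'(u_f)[Z_j]=0$. Taylor's formula therefore gives
\begin{equation}\label{eq:taylor}
 t^{-2}S_t'(u_f+v)[Z_j]
 =\tfrac12S_0'''[v_1,v_1,Z_j]+(S^{(1)})''[v_1,Z_j]+(S^{(2)})'[Z_j]+o(1),
\end{equation}
with all derivatives taken at $u_f$. By \eqref{eq:v1}, $v_1$ is a critical point of
\[
 \Gamma_f(v)=\tfrac12S_0''(u_f)[v,v]+(S^{(1)})'(u_f)[v]+S^{(2)}(u_f).
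\]
Hence the three terms on the right of \eqref{eq:taylor} sum to $\partial_j\{\Gamma_f(v_1)\}$. Criticality, \eqref{eq:actions} and \eqref{eq:linear} now give
\[
 \Gamma_f(v_1)=-\tfrac12\langle L_fv_1,v_1\rangle-\int\rho_f^2
 =-\int|\psi_f|^2+\int\eta_f\rho_f^2-\int\rho_f^2=-\cW(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By Proposition~\ref{prop:multipliers} and the stability of the degree, for each small $t$ there is a point of $\cO$ where $c=0$. At that point $u_f+v$ solves \eqref{eq:rescaled}. Through \eqref{eq:scaling} it defines a smooth finite-energy solution of \eqref{eq:main}, with $A_0\to\frac12-t^2$.

In the original variables, Kato's inequality gives
\[
 \Delta|\phi|\ge\bigl(\tfrac14(1-\rho)(1-3\rho)-A_0^2\bigr)|\phi| .
\]
The coefficient tends to $t^2-t^4>0$ at infinity. By comparison $\phi$ decays exponentially, and so does $B=A_0\rho$. This proves (i).

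The flux is invariant under the scaling, so $\Phi=4\pi d+O(t)$. In the rescaled variables, $D_+\phi=t\psi_f+o(t)$ in $L^2$ and $H=O(t)$. Thus \eqref{eq:bog} gives
\[
 E-\Phi=t\int|D_+\phi|^2+t^2\int\rho H^2=t^3\Bigl(\int|\psi_f|^2+o(1)\Bigr).
\]
The last integral is positive and continuous on $\overline\cO$, which proves (iii).
\end{proof}

\section{Polygonal rings and reduced energies}\label{sec:rings}
\subsection{The limit of two rings}
For a rational function $R(w)$, define its wall energy by
\[
 \cA(R)=\frac1\pi\int_{\C/2\pi i\mathbb Z}|\partial_\zeta R(e^\zeta)|^4\,
 \frac{|R(e^\zeta)|^2-1}{(1+|R(e^\zeta)|^2)^5}.
\]
All integrals over complex variables are taken with respect to area. Put $\mathcal U(f)=|f|^2/(1+|f|^2)^2$, so that $\mathcal U(1/f)=\mathcal U(f)$. For real $c$, set
\begin{equation}\label{eq:V}
\begin{aligned}
 V(c)&=\int_0^1\mathcal U(cs^4)\,2s\,ds=\tfrac15c^2+O(c^4),\\
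 V_*(c)&=\int_1^\infty\mathcal U(cs^{-4})\,2s\,ds=\tfrac13c^2+O(c^4).
\end{aligned}
\end{equation}

Consider a smooth family of real rational functions of degree $k$ with $2k$ parameters. We call it \emph{transversal} if its parameter derivatives and $wR'(w)$ are linearly independent.

Let $R_0$ and $R_1$ range over transversal families of degrees $k_0$ and $k_1$. Assume that
\[
 c_-=R_0(0),\qquad c_+=R_0(\infty),\qquad F=R_1(0),\qquad G=1/R_1(\infty)
\]
are finite and that $c_\pm$ and $F$ are nonzero. Let $\Sigma$ be the manifold of all $(R_0,R_1,r_0,r_1)$ with
\begin{equation}\label{eq:matching}
 0<r_0<r_1,\qquad F=c_+(r_1/r_0)^4 .
\end{equation}
Its dimension is $2k+1$, where $k=k_0+k_1$. With $\ell_n=(32n^3)^{1/4}$, define $f_n$ by
\begin{equation}\label{eq:fn}
 f_n(\ell_nz)=\Bigl(\frac z{r_0}\Bigr)^4R_0\bigl((z/r_0)^n\bigr)\,\frac{R_1\bigl((z/r_1)^n\bigr)}F .
\end{equation}

\begin{proposition}\label{prop:limit}
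On each compact subset of $\Sigma$, formula \eqref{eq:fn} defines a local diffeomorphism into $\mathcal R_{n,k}$ for large $n$. As $n\to\infty$, the functions $\cW(f_n)/(2\pi\ell_n^2)$ converge in $C^1_{\rm loc}(\Sigma)$ to
\begin{equation}\label{eq:Winfty}
 \cW_\infty=\frac{\cA(R_0)}{r_0^2}+\frac{\cA(R_1)}{r_1^2}
 +r_0^2\bigl(V(c_-)-V(c_+)\bigr)+r_1^2\bigl(V(F)+V_*(G)\bigr).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Coordinates.} Put $\tilde R_i(w)=r_i^{-4}R_i(w/r_i^n)$. Then
\[
 f_n(\ell_nz)=z^4\tilde R_0(z^n)\tilde R_1(z^n)/\tilde R_1(0),\qquad \tilde R_0(\infty)=\tilde R_1(0).
\]
For large $n$, the zeros and poles of $\tilde R_0$ are disjoint from those of $\tilde R_1$ on the Riemann sphere. Their product has degree $k$, is finite at zero, and is nonzero at infinity. So $f_n\in\mathcal R_{n,k}$.

Suppose that a tangent vector annihilates $f_n$. The logarithmic variations of $\tilde R_0$ and $\tilde R_1$ have a constant sum and disjoint poles, so both are constant. The variation of $\tilde R_1/\tilde R_1(0)$ is then zero, and hence so is that of $\tilde R_0$. The relation $\tilde R_0(\infty)=\tilde R_1(0)$ shows that the variation of $\tilde R_1$ vanishes too. Thus
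\[
 \dot R_i-\frac{n\dot r_i}{r_i}\Bigl(wR_i'+\frac4nR_i\Bigr)=0,\qquad i=0,1.
\]
By transversality, the tangent vector is zero when $n$ is large.

\emph{The first integral.} Work locally on $\Sigma$, fix $r_*\in(r_0,r_1)$, and split the plane at $|z|=r_*$. On the part containing the circle $|z|=r_i$, put $z=r_ie^{\zeta/n}$ and $x=\Re\zeta$. By \eqref{eq:matching},
\begin{equation}\label{eq:local}
 f_n(\ell_nz)=e^{4\zeta/n}R_i(e^\zeta)\bigl(1+O(e^{-cn})\bigr)
\end{equation}
for some $c>0$. The error bound persists under differentiation in $\zeta$ and in the parameters.

There are $n$ periods in $\Im\zeta$. Hence this part of the first integral in \eqref{eq:W}, divided by $2\pi\ell_n^2$, equals
\[
 \frac1{\pi r_i^2}\int e^{-2x/n}|\partial_\zeta f_n|^4\frac{|f_n|^2-1}{(1+|f_n|^2)^5},
\]
taken over a half-cylinder bounded by $x=n\log(r_*/r_i)$. On bounded sets, the integrand and its parameter derivatives converge to those of $\cA(R_i)$.

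For large $|x|$ we use \eqref{eq:local}, applied to $1/f_n$ when $i=1$ and $x>0$. It bounds the integrand and its parameter derivatives by
\[
 C\bigl(e^{-4|x|}+n^{-4}e^{-|x|/n}\bigr).
\]
The boundary of the half-cylinder moves with speed $O(n)$ and contributes $O(n^{-3})$ to a derivative. This gives the first two terms of \eqref{eq:Winfty}, with convergence in $C^1$.

\emph{The second integral.} On each part, use the variable $z/r_i$. By \eqref{eq:local}, $\mathcal U(f_n)$ and its parameter derivatives are bounded by $C\min(|z|^8,|z|^{-8})$, and they converge away from $|z|=r_i$. The limit of $|f_n|$ on the three radial intervals is
\[
 |c_-|\,|z/r_0|^4,\qquad |c_+|\,|z/r_0|^4=|F|\,|z/r_1|^4,\qquad |G|^{-1}|z/r_1|^4 .
\]
Dominated convergence gives the remaining terms, again in $C^1$.
\end{proof}

\subsection{The outer ring}
For $m\ge2$ and small real $F$, $G$ and $\gamma=(\gamma_l)_{0<|l|<m}$, let
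\begin{equation}\label{eq:R1}
 R_1=\frac{u+F}{1+Gu},\qquad u=w^m\frac{1+\Pi_-}{1+\Pi_+},\qquad
 \Pi_\pm=\sum_{l=1}^{m-1}\gamma_{\pm l}w^{\pm l}.
\end{equation}
Then $R_1$ has degree $m$, $R_1(0)=F$, and $1/R_1(\infty)=G$.

\begin{lemma}\label{lem:outer}
There is $c_0>0$, independent of $m$, with the following property. If $m(|F|+|G|)\le c_0$, then at $\gamma=0$ the family \eqref{eq:R1} is transversal,
\begin{equation}\label{eq:outer}
 \cA(R_1)=\frac{m^3}6\,\frac{G^2-F^2}{(1-FG)^2},\qquad \nabla_\gamma\cA(R_1)=0,
\end{equation}
and $D^2_\gamma\cA(R_1)$ has $m-1$ positive and $m-1$ negative eigenvalues.
\end{lemma}
\begin{proof}
At $\gamma=0$, the parameter derivatives divided by $wR_1'$ are nonzero multiples of $w^{-m}+G$, $w^m+F$, and $w^l$ for $0<|l|<m$. This proves transversality.

Also $\partial_\zeta R_1=m(R_1-F)(1-GR_1)/(1-FG)$. Take $R_1$ as the variable of integration and average in angle. This gives
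\[
 \cA(R_1)=\frac{m^3}{(1-FG)^2}\int_0^\infty\bigl(F^2+(1+FG)^2\tau+G^2\tau^2\bigr)\frac{\tau-1}{(1+\tau)^5}\,d\tau .
\]
The three moments are $-\frac16$, $0$ and $\frac16$, which gives the value in \eqref{eq:outer}.

For the variations, replace $\gamma$ by $\epsilon\gamma$. Write $w=e^{\zeta/m}$, $x=\Re\zeta$, and $u=e^\Theta$. Then
\[
 \cA(R_1)=m^2\int_{\C/2\pi im\mathbb Z}|\Theta'|^4\mathcal G(\Theta),\qquad
 \mathcal G=\frac{(1-FG)^4|u|^4}\pi\,\frac{|u+F|^2-|1+Gu|^2}{(|u+F|^2+|1+Gu|^2)^5},
\]
and
\[
 \Theta=\zeta+\epsilon\vartheta+\epsilon^2\vartheta_2+O(\epsilon^3),\qquad
 \vartheta=\Pi_--\Pi_+,\qquad \vartheta_2=\tfrac12(\Pi_+^2-\Pi_-^2).
\]
The integrand is a smooth density on the $w$-sphere, so we may differentiate under the integral. Its first two $\epsilon$-derivatives at zero are $O(e^{-2|x|})$. We may therefore compute them with a cutoff in $\Re\Theta$ inserted, and remove the cutoff afterwards.

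With the cutoff, $\Theta$ is an admissible variable of integration for small $\epsilon$. The integrand becomes $|\Theta'|^2\mathcal G$, where, as a function of $\Theta$,
\[
 \Theta'=1+\epsilon\vartheta'+\epsilon^2(\vartheta_2'-\vartheta\vartheta'')+O(\epsilon^3).
\]
Since $\mathcal G$ has period $2\pi i$, a term $e^{\kappa\Theta}$ contributes only when $\kappa$ is an integer. The function $\vartheta'$ has no such term, so the first variation vanishes. The function
\[
 \vartheta_2'-\vartheta\vartheta''-(\vartheta')^2=\tfrac12\bigl(\Pi_+^2-\Pi_-^2-(\vartheta^2)'\bigr)'
\]
has none either. Indeed, the frequencies $\pm1$ cancel inside the parentheses, and the outer derivative removes frequency zero. Hence the coefficient of $\epsilon^2$ is
\begin{equation}\label{eq:second}
 m^2\int\bigl(|\vartheta'|^2+2\Re[(\vartheta')^2]\bigr)\mathcal G .
\end{equation}

Write $\vartheta'=\sum_l\alpha_le^{l\zeta/m}$, where $\alpha_l=-|l|\gamma_l/m$. The mean of $|\vartheta'|^2$ in $\Im\zeta$ is $\sum_l\alpha_l^2e^{2lx/m}\le e^{2|x|}|\alpha|^2$. Moreover,
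\[
 \mathcal G=\mathcal G_0(x)+O\bigl((|F|+|G|)e^{-4|x|}\bigr),\qquad
 \mathcal G_0(x)=\frac{\tanh x}{16\pi\cosh^4x}.
\]
The mean of $(\vartheta')^2$ does not depend on $x$, and $\mathcal G_0$ is odd. Thus \eqref{eq:second}, divided by $2\pi m^3$, equals
\[
 \sum_l\alpha_l^2\int_\R\sinh(2lx/m)\,\mathcal G_0(x)\,dx+O\bigl((|F|+|G|)|\alpha|^2\bigr),
\]
with an absolute implied constant. The integral has the sign of $l$, and its modulus is at least $\frac2m\int x\mathcal G_0\,dx$. The assertion follows when $c_0$ is small.
\end{proof}

\subsection{The inner ring}
For $\xi\in\R$, $y>0$, and small real $\beta$ and $\delta\ne0$, define a function of degree two by
\begin{equation}\label{eq:R0}
 R_0=\frac{1+\beta g}{g-\beta},\qquad g=\frac{\omega-\xi}y,\qquad
 \omega=\frac12\Bigl(s+\frac1s\Bigr),\qquad s=\frac1\delta\,\frac{w-1}{w+1}.
\end{equation}
Set
\[
 M(\omega)=|\omega^2-1|^2+|\omega|^2|\omega^2-1|,\qquad K(\tau)=\frac{1-\tau}{(1+\tau)^5},
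\]
and define, integrating over $g\in\C$,
\begin{equation}\label{eq:achi}
 a(\xi,y)=\frac1\pi\int M(\xi+yg)K(|g|^2),\qquad
 \chi(\xi,y)=\frac1\pi\int\frac{M(\xi+yg)}{(1+|g|^2)^4}.
\end{equation}

\begin{lemma}\label{lem:inner}
Let $(\xi,y)$ range over a compact subset of $\{y>0\}$. The family \eqref{eq:R0} is transversal, and it can be parametrized by $(\xi,y,c_-,c_+)$ with $c_\pm$ small and distinct. In these parameters,
\begin{equation}\label{eq:inner}
 (c_+-c_-)^2\cA(R_0)=8a+2y\chi_\xi\,(c_-+c_+)+O(c_-^2+c_+^2),
\end{equation}
and the left side extends smoothly across $c_-=c_+$.
\end{lemma}
\begin{proof}
After division by $\partial_gR_0$, the four parameter derivatives and $wR_0'$ span the same space as
\[
 1,\qquad \omega,\qquad \omega^2,\qquad s\,\partial_s\omega,\qquad (1-\delta^2s^2)\,\partial_s\omega .
\]
Comparing the coefficients of $s^{\pm2}$, and then the others, shows that these are independent for $\delta^2\ne1$.

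At $w=\infty$ and $w=0$ we have $1/g=\pm2y\delta/(1+\delta^2\mp2\xi\delta)$. Hence
\begin{equation}\label{eq:ends}
 c_+-c_-=4y\delta\bigl(1+O(\beta^2+\delta^2)\bigr),\qquad
 c_++c_-=2\beta+O(\beta^2+\delta^2).
\end{equation}
This justifies the change of parameters.

The map $g\mapsto R_0$ is an isometry of the sphere, and $\partial_\zeta s=(1-\delta^2s^2)/(2\delta)$. Integrating over $s\in\C$, we find
\[
 \delta^2\cA(R_0)=\frac1{4\pi}\int|1-\delta^2s^2|^2\,|\partial_sg|^4\,
 \frac{(1-\beta^2)(1-|g|^2)+4\beta\Re g}{(1+\beta^2)(1+|g|^2)^5}.
\]
The integrand is $O(|s|^{-4})$, so this expression is smooth in all parameters. It is also even in $\delta$.

Over a given $\omega$ lie two points $s$ and $1/s$. The sum of $|\partial_s\omega|^2$ at these points is
\[
 |\omega^2-1|\bigl(|s|^2+|s|^{-2}\bigr)=2M(\omega).
\]
Integration by parts gives $\frac1\pi\int M(\xi+yg)\,4\Re g\,(1+|g|^2)^{-5}=\frac y2\chi_\xi$. Changing variables from $s$ to $g$, we obtain
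\[
 \delta^2\cA(R_0)=\frac1{2y^2}\Bigl(a+\frac{\beta y}2\chi_\xi\Bigr)+O(\beta^2+\delta^2).
\]
Together with \eqref{eq:ends}, this is \eqref{eq:inner}.
\end{proof}

\section{Critical points and completion of the construction}\label{sec:critical}
\subsection{An asymmetric cell}
We need critical points of $a$ at which the linear term in \eqref{eq:inner} does not vanish.

\begin{proposition}\label{prop:cell}
There is a bounded open set $\cO_0\subset\R^2$ such that $y$, $a$ and $\chi_\xi$ are positive on $\overline{\cO_0}$, $\nabla a\ne0$ on $\partial\cO_0$, and $\deg(\nabla a,\cO_0,0)=-1$.
\end{proposition}
\begin{proof}
\emph{Step 1: a formula for $\chi$.} Write $\langle\varphi\rangle=\frac1\pi\int\varphi(g)(1+|g|^2)^{-4}$, and put
\begin{gather*}
 \varrho=\xi^2+y^2-1,\qquad \kappa=\frac\varrho{2y},\\
 I_0(\kappa)=\langle|g+\kappa|\rangle,\qquad
 I_1(\kappa)=\langle|g+\kappa|(2\kappa+\Re g)\rangle .
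\end{gather*}
We claim that
\begin{equation}\label{eq:chi}
 \chi=\tfrac13(\varrho^2+2y^2)+2yI_0(\kappa)+2y^2I_1(\kappa).
\end{equation}
We have $\langle1\rangle=\langle|g|^4\rangle=\frac13$ and $\langle|g|^2\rangle=\frac16$. So the term $|\omega^2-1|^2$ of $M$ contributes $\frac13(\varrho^2+2y^2)$.

For the other term, let $\mu_\pm=y^2+(1\mp\xi)^2$, $\mu=\sqrt{\mu_+\mu_-}=\sqrt{\varrho^2+4y^2}$, and $\nu=\sqrt{\mu_-/\mu_+}$. The substitution $\xi+yg=(\nu s-1)/(\nu s+1)$ turns its contribution into
\[
 \frac{16y^6}{\pi\mu^4}\int\frac{|s|\,(\nu|s|^2+\nu^{-1}-2\Re s)}{(|s|^2+2\varrho\mu^{-1}\Re s+1)^4}.
\]
The inversion $s\mapsto1/\bar s$ shows that $|s|^3$ may be replaced by $|s|$ in the numerator. Also $\nu+\nu^{-1}=2(\varrho+2)/\mu$. Now introduce a new variable $g$ by $s=-2y(g+\kappa)/\mu$. The denominator becomes $(2y/\mu)^8(1+|g|^2)^4$, and the contribution equals
\[
 y\bigl\langle|g+\kappa|\,(2+4y\kappa+2y\Re g)\bigr\rangle .
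\]
This proves \eqref{eq:chi}.

\emph{Step 2: two signs.} The function $I_0$ is even and convex. For $\kappa\ge0$ we therefore have $I_0'\ge0$ and
\[
 I_1'\ge2I_0+2\kappa I_0'-\langle|g|\rangle\ge\langle|g|\rangle>0 .
\]
By \eqref{eq:chi},
\begin{equation}\label{eq:response}
 \chi_\xi>0\qquad\text{if }\xi>0,\ y>0,\ \xi^2+y^2\ge1 .
\end{equation}

Both $I_0$ and $I_1$ are smooth, and $I_1$ is odd. Beta integrals give $\langle|g|\rangle=\frac\pi{16}$ and $\langle|g|^{-1}\rangle=\frac{5\pi}{16}$. Hence
\[
 I_0(0)=\tfrac\pi{16},\qquad I_0''(0)=\tfrac12\langle|g|^{-1}\rangle=\tfrac{5\pi}{32},\qquad
 I_1'(0)=\tfrac52\langle|g|\rangle=\tfrac{5\pi}{32}.
\]
In the coordinates $(\varrho,y)$, this yields
\[
 \chi=\frac\pi8y+\frac23y^2+\frac{5\pi}{32}y\varrho+\Bigl(\frac{5\pi}{128y}+\frac13\Bigr)\varrho^2+O(\varrho^3).
\]
Integration by parts in \eqref{eq:achi} gives $4a=2\chi-y\chi_y$, with the derivative taken at fixed $\xi$. In the coordinates $(\varrho,y)$, that derivative is $y\partial_y+2y^2\partial_\varrho$. Therefore
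\[
 4a=\frac\pi8y-\frac{5\pi}{16}y^3-\frac43y^2\varrho+O(\varrho^2),
\]
and so
\begin{equation}\label{eq:arc}
 a_\xi=-\tfrac23\xi y^2\qquad\text{on }\xi^2+y^2=1,\ y>0 .
\end{equation}

\emph{Step 3: critical values are positive.} The moments $\int_0^\infty\tau^lK\,d\tau$ for $l=0,1,2$ are $\frac16$, $0$ and $-\frac16$. Since $K$ changes sign only at $\tau=1$,
\begin{equation}\label{eq:sign}
 \int_0^\infty\theta(\tau)\,\tau K(\tau)\,d\tau<0
\end{equation}
for every nondecreasing nonconstant $\theta$ for which the integral converges.

The function $M(\omega)/|\omega-\xi|^2$ is subharmonic for $\omega\ne\xi$. Its mean $\bar M(\sigma)$ over the circle $|\omega-\xi|^2=e^\sigma$ is thus convex in $\sigma$. It is not affine, because it grows exponentially. By \eqref{eq:sign},
\[
 \partial_y(y^{-2}a)=\frac2y\int_0^\infty\bar M'\bigl(\log(y^2\tau)\bigr)\,\tau K(\tau)\,d\tau<0 .
\]
Consequently $a>0$ wherever $y>0$ and $a_y=0$.

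\emph{Step 4: the degree.} For large $T$ and small $\epsilon$, let
\[
 \mathcal D=\{\xi>0,\ y>0,\ 1<\xi^2+y^2<T^2,\ (\xi-1)^2+y^2>\epsilon^2\}.
\]
The function $M$ is locally Lipschitz, is smooth away from $\pm1$, and satisfies $|\nabla M|\le C(1+|\omega|^3)$. Hence $a\in C^1(\overline{\mathcal D})$. We follow a continuous argument of $\nabla a$ counterclockwise along $\partial\mathcal D$.
\begin{enumerate}[label=(\alph*)]
\item On $y=0$, $\xi>1$, we have $\nabla a=(\frac16M'(\xi),0)$ with $M'(\xi)>0$. The argument is $0$.
\item Since $\nabla M=\nabla(2|\omega|^4)+O(1+|\omega|)$, on the large arc we have $\nabla a=\frac43(\xi^3,-y^3)+O(T)$. The argument passes from $0$ to $-\pi/2$.
\item On $\xi=0$, evenness gives $a_\xi=0$. The mean of $M$ over $|\omega|^2=\sigma$ is
\[
 \hat M(\sigma)=1+\sigma^2+\frac\sigma{2\pi}\int_0^{2\pi}|\sigma e^{i\theta}-1|\,d\theta .
\]
The integral is even and convex in $\sigma$, so $\hat M$ is strictly convex for $\sigma>0$. By \eqref{eq:sign}, $a_y=2y\int\hat M'(y^2\tau)\,\tau K\,d\tau<0$. The argument stays at $-\pi/2$.
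\item On the unit arc with $\xi>0$, \eqref{eq:arc} keeps the argument in $(-3\pi/2,-\pi/2)$.
\item We have $(\omega-1)\cdot\nabla M=2|\omega-1|+O(|\omega-1|^2+|\omega-1|^4)$. On the small arc this gives
\[
 (\xi-1)a_\xi+ya_y=\frac2\pi\int|\xi-1+yg|\,K(|g|^2)+O(\epsilon^2).
\]
The mean of $|\xi-1+yg|/|g|$ over $|g|^2=\tau$ is nonincreasing in $\tau$, so that of $|\xi-1+yg|/|g|^2$ is strictly decreasing. By \eqref{eq:sign} the integral is positive, and by homogeneity it is at least $c\epsilon$. Thus $\nabla a$ makes an acute angle with $(\xi-1,y)$.
\end{enumerate}
The polar angle of $(\xi-1,y)$ starts in $(\pi/2,\pi)$ and decreases to $0$. By (d) and (e), the argument of $\nabla a$ stays within $\pi/2$ of this angle minus $2\pi$. It therefore ends at $-2\pi$, and $\deg(\nabla a,\mathcal D,0)=-1$.

The critical set of $a$ in $\mathcal D$ is compact. On it, $\chi_\xi>0$ by \eqref{eq:response} and $a>0$ by Step 3. Take $\cO_0$ to be a small neighborhood of this set.
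\end{proof}

\subsection{Balance of the two rings}
\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Use the families \eqref{eq:R0} and \eqref{eq:R1} in \eqref{eq:Winfty}. Define $\lambda$ by $\lambda^{44}=m^3/6$, and put
\begin{gather*}
 r_0=\lambda^{10}s_0,\qquad r_1=\lambda^{11}s_1,\qquad
 c_-=\lambda^{-10}\hat c/s_0,\qquad c_+=\lambda^{-20}s_0^4\hat F,\\
 F=\lambda^{-16}s_1^4\hat F,\qquad G=\lambda^{-16}\hat G .
\end{gather*}
Let $(\xi,y)\in\overline{\cO_0}$, and let $(\hat c,s_0,s_1,\hat F,\hat G)$ range over a fixed compact subset of $(0,\infty)^4\times\R$. For large $m$, condition \eqref{eq:matching} holds and
\begin{equation}\label{eq:small}
 m(|F|+|G|)=O(\lambda^{44/3-16})=O(\lambda^{-4/3}).
\end{equation}
Hence Lemmas~\ref{lem:outer} and~\ref{lem:inner} apply. The seven variables, together with $\gamma$ near zero, are coordinates on $\Sigma$.

\emph{Expansion at $\gamma=0$.} We have $r_0^2(c_+-c_-)^2=(\hat c-\lambda^{-10}s_0^5\hat F)^2$. Substituting \eqref{eq:V}, \eqref{eq:outer} and \eqref{eq:inner} into \eqref{eq:Winfty} gives
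\begin{equation}\label{eq:expansion}
 \cW_\infty|_{\gamma=0}=\cW^{(0)}+\lambda^{-10}\cW^{(1)}+O(\lambda^{-20})\qquad\text{in }C^1,
\end{equation}
where
\begin{align*}
 \cW^{(0)}&=\frac{8a}{\hat c^2}+\frac{\hat c^2}5,\\
 \cW^{(1)}&=\frac{b_1}{s_0}+b_2\hat Fs_0^5+\hat F^2\Bigl(\frac{s_1^{10}}5-s_1^6\Bigr)
 +\hat G^2\Bigl(\frac1{s_1^2}+\frac{s_1^2}3\Bigr).
\end{align*}
Here $b_1=2y\chi_\xi/\hat c$ and $b_2=16a/\hat c^3$. Both are positive by Proposition~\ref{prop:cell}.

Multiply the $(s_0,s_1,\hat F,\hat G)$ components of the gradient of \eqref{eq:expansion} by $\lambda^{10}$. As $m\to\infty$, the resulting field converges uniformly to
\[
 \mathcal V=\bigl(\nabla_{(\xi,y,\hat c)}\cW^{(0)},\ \nabla_{(s_0,s_1,\hat F,\hat G)}\cW^{(1)}\bigr).
\]

\emph{The limiting field.} Fix $(\xi,y)\in\overline{\cO_0}$, and set the last five components of $\mathcal V$ equal to zero. The $s_0$ equation is $b_1=5b_2\hat Fs_0^6$, which forces $\hat F>0$. The five equations then have exactly one solution with $\hat c,s_0,s_1>0$. With $b_3=6\sqrt3/5$, it is
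\[
 \hat c^4=40a,\qquad s_1^4=3,\qquad \hat G=0,\qquad
 \hat F=\frac{b_2s_0^5}{2b_3},\qquad s_0^{11}=\frac{2b_1b_3}{5b_2^2}.
\]
At this solution,
\[
 \partial_{\hat c}^2\cW^{(0)}>0,\qquad
 \partial_{s_1}^2\cW^{(1)}=72\hat F^2>0,\qquad
 \partial_{\hat G}^2\cW^{(1)}>0 .
\]
In the Hessian of $\cW^{(1)}$ in $(s_0,s_1,\hat F,\hat G)$, the mixed entries involving $s_1$ or $\hat G$ vanish. The $(s_0,\hat F)$ block has diagonal entries $2b_1s_0^{-3}+20b_2\hat Fs_0^3>0$ and $-2b_3<0$. Thus the Jacobian determinant of the five equations is negative.

Choose an open box $\mathcal B\Subset(0,\infty)^4\times\R$ that contains these solutions for all $(\xi,y)\in\overline{\cO_0}$. The first two components of $\mathcal V$ are $8\hat c^{-2}\nabla a$, so $\mathcal V$ has no zero on the boundary of $\cO_1=\cO_0\times\mathcal B$. In those two components, replace $\nabla a$ by a nearby field with nondegenerate zeros. At each zero the Jacobian is then block triangular, and counting signs gives
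\[
 \deg(\mathcal V,\cO_1,0)=-\deg(\nabla a,\cO_0,0)=1 .
\]
For all large $m$, the gradient of $\cW_\infty|_{\gamma=0}$ therefore has no zero on $\partial\cO_1$ and has degree one on $\cO_1$.

\emph{The remaining variables.} Fix such an $m$. By \eqref{eq:small} and Lemma~\ref{lem:outer}, at every point of $\overline{\cO_1}\times\{0\}$ we have $\nabla_\gamma\cW_\infty=0$, and $D_\gamma^2\cW_\infty$ is invertible of index $m-1$. Choose $\epsilon>0$ so small that $\nabla_\gamma\cW_\infty\ne0$ for $0<|\gamma|\le\epsilon$ and the family \eqref{eq:R1} remains transversal. Then $\nabla\cW_\infty$ has no zero on the boundary of
\[
 \cO=\cO_1\times\{|\gamma|<\epsilon\}\subset\R^{2m+5},
\]
and its degree on $\cO$ is $(-1)^{m-1}$.

Finally, apply Proposition~\ref{prop:limit} on a compact neighborhood of $\overline\cO$. For all large $n$, the map $f_n$ is a local diffeomorphism into $\mathcal R_{n,m+2}$, and $\nabla(\cW\circ f_n)$ has the same nonzero degree on $\cO$. Hence $(\cO,f_n)$ is a critical chart.
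\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $m$ and then $n$ as in Theorem~\ref{thm:critical}, and apply Theorem~\ref{thm:reduction} with $k=m+2$.
\end{proof}

\end{document}
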